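\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[nocompress]{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{fconj}{Freeness Conjecture}
\newtheorem*{lques}{Limitation Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{A Counterexample to the Freeness Conjecture\\ on Finite Factorizations of Free Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Submonoids $M_1,\dots,M_n$ factorize the free monoid $A^*$ if every word is a product $m_1\cdots m_n$ with $m_i\in M_i$ in exactly one way. A conjecture recorded by Berstel, Perrin and Reutenauer asserts that all the $M_i$ are then free, and Krob proved this for $n\le4$ in 1987. We disprove the conjecture for every $n\ge5$ and every alphabet with at least two letters. The factors that fail to be free can occupy any prescribed set of positions among $3,\dots,n-2$, and no other positions. The construction solves a generating function identity for the middle factor. We also show that in a factorization into five free submonoids every factor is limited, which answers the first open case of a companion question.
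\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be a finite alphabet, and let $A^*$ be the monoid of words over $A$ under concatenation, with empty word $\eps$. For $X\subseteq A^*$, the submonoid generated by $X$ is denoted by $X^*$. A submonoid $M$ is \emph{free} if there is a set $X\subseteq M\setminus\{\eps\}$, its \emph{basis}, such that each word of $M$ is a product of words of $X$ in only one way. The bases of free submonoids are the uniquely decodable codes. A sequence $(M_1,\dots,M_n)$ of submonoids is a \emph{factorization} of $A^*$ if each word $w$ has exactly one expression
\[
w=m_1m_2\cdots m_n,\quad\text{with }m_i\in M_i .
\]
We call $M_i$ the $i$th \emph{factor}, and $m_i$ the $i$th \emph{component} of $w$. A factorization with two factors is a \emph{bisection}.

Factorizations, possibly with infinitely many factors, underlie Spitzer's work on random walks~\cite{Spi56} and the decomposition of a word into Lyndon words~\cite{CFL58}. Sch\"utzenberger~\cite{Sch65} began their general theory, and proved that when the factors are free, every nonempty word has a cyclic shift in exactly one of them. Viennot~\cite{Vie78} used factorizations to decompose free Lie algebras. They also govern synchronization. A code of fixed length is \emph{non-overlapping} if the nonempty proper prefixes of its words are distinct from all suffixes of its words, and the nested partitions that describe the maximal such codes~\cite{FMPSS23,SMM24} are the initial levels of bisections.

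This theory assumes that the factors are free. The basic question is whether the assumption is needed, or whether it follows from the uniqueness of the components.

\subsection{Prior Work}

Berstel, Perrin and Reutenauer close their monograph~\cite{BPR10} with a list of research problems. The entry on finite factorizations contains the following conjecture, which we name for ease of reference.

\begin{fconj}[{\cite[Appendix]{BPR10}}]
If $(M_1,\dots,M_n)$ is a factorization of $A^*$, then every $M_i$ is free.
\end{fconj}

The same entry asks about a stronger synchronization property. For integers $p,q\ge0$, a submonoid $M$ satisfies \emph{condition $C(p,q)$} if, for all words $u_0,\dots,u_{p+q}$,
\begin{equation}\label{eq:lim}
u_{i-1}u_i\in M\text{ for }1\le i\le p+q\quad\Longrightarrow\quad u_p\in M.
\end{equation}
We call $M$ \emph{limited} if it satisfies some condition $C(p,q)$. Its basis is then a limited code in the sense of~\cite[Section~7.2]{BPR10}.

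\begin{lques}[{\cite[Appendix]{BPR10}}]
If $(M_1,\dots,M_n)$ is a factorization of $A^*$ into free submonoids, is every $M_i$ limited?
\end{lques}

As reported in~\cite{BPR10}, the answer is positive for factorizations obtained by iterating bisections, and Krob~\cite{Kro87} settled both problems affirmatively for $n\le4$. To our knowledge, both have remained open for every $n\ge5$.

The conjecture has some algebra in its favor. A factorization makes the free algebra on $A$ a free module over the monoid algebra of $M_1$, on one side, and over that of $M_n$, on the other. An inner factor acts on neither side, however, and we show that it can indeed fail to be free.

\subsection{Results}

We determine exactly which factors are forced to be free. A set of words is \emph{rational} if it is recognized by a finite automaton.

\begin{theorem}\label{thm:main}
The Freeness Conjecture is false for every $n\ge5$ and every alphabet with at least two letters. More precisely, let $|A|\ge2$, $n\ge1$ and $T\subseteq\{1,\dots,n\}$. There is a factorization $(M_1,\dots,M_n)$ of $A^*$ with
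\[
\{i:M_i\text{ is not free}\}=T
\]
if and only if $T\subseteq\{3,\dots,n-2\}$. In that case all the factors can be chosen rational and different from $\{\eps\}$.
\end{theorem}

The proof occupies Section~\ref{sec:main}. Its core is a factorization of $\{a,b,c,d\}^*$ of the form
\[
\bigl((cd)^*,\ b^*,\ M,\ c^*,\ (ab)^*\bigr),
\]
in which $M$ contains the words $a$, $d$, $abc$ and $bcd$ but not $bc$ (Proposition~\ref{prop:five}). The relation $a\cdot bcd=abc\cdot d$ then shows that $M$ is not free.

The two problems part ways at five factors.

\begin{theorem}\label{thm:five}
If $(M_1,\dots,M_5)$ is a factorization of $A^*$, then a factor $M_i$ is limited if and only if it is free. In particular, the Limitation Question has a positive answer for $n=5$.
\end{theorem}

We do not settle the Limitation Question for $n\ge6$.

\subsection{Proof Strategy}

The method comes from Chee's proof~\cite{Che26} of Blackburn's conjecture on non-overlapping codes. That proof replaces a nested partition by the identity $(1-L)(1-R)\equiv1-qz$, keeps nonnegativity of the coefficients as the essential constraint, and solves for one factor in terms of the other. The same identity is used by Blackburn~\cite{Bla26}, and its noncommutative form is the classical equation of a bisection~\cite{Sch65}.

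We apply this elimination in noncommuting variables, from both sides at once. Four of the five factors are chosen to be generated by single words, and the identity is solved for the third. The solution is the sum of all words, multiplied by one polynomial on the left and by another on the right. We arrange that the words of the two polynomials do not overlap. Each coefficient of the solution then splits into a prefix test and a suffix test, and we can read off that it describes a submonoid. Two factors on each side leave enough room for these tests to reject a short word and accept its extensions, which destroys freeness.

Two further steps give Theorem~\ref{thm:main}. We combine copies of the example over disjoint alphabets, and we then encode the letters by the words of a binary non-overlapping code. The positive results come from comparing the components of neighboring subwords of one long word.

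\section{Factorizations and Their Generating Functions}\label{sec:gf}

We collect here the identities needed for the construction, and we find the factors that are always limited.

\subsection{Notation and Terminology}

Factors equal to $\{\eps\}$ are allowed unless stated otherwise. A set of words is \emph{prefix-closed} if it contains every prefix of each of its words, and \emph{suffix-closed} is defined likewise. Reversing all words, together with the order of the factors, turns a factorization into a factorization. It also exchanges the conditions $C(p,q)$ and $C(q,p)$.

We use the following standard criterion~\cite[Section~2.2]{BPR10}: a submonoid $M$ of $A^*$ is free if and only if it is \emph{stable}, that is,
\begin{equation}\label{eq:stable}
u,\ v,\ uw,\ wv\in M\quad\Longrightarrow\quad w\in M.
\end{equation}
Every limited submonoid is free. Indeed, apply~\eqref{eq:lim} with $u_p=w$, with $u_{p-1}=u$ and $u_{p+1}=v$ when these indices occur, and with all other $u_i$ empty.

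Let $\mathbb Z\langle\!\langle A\rangle\!\rangle$ be the ring of formal power series in the noncommuting variables $A$, whose unit $1$ is the empty word. We write $[w]S$ for the coefficient of $w$ in $S$. Every series with constant term $1$ is invertible. The \emph{generating function} of $X\subseteq A^*$ is $\ul X=\sum_{w\in X}w$. Thus $\ul{A^*}=(1-\ul A)^{-1}$, and $(M_1,\dots,M_n)$ is a factorization if and only if
\begin{equation}\label{eq:fact}
\ul{M_1}\;\ul{M_2}\cdots\ul{M_n}=(1-\ul A)^{-1}.
\end{equation}
A product $UV$ of sets is \emph{unambiguous} if each of its words is $uv$ for only one pair $(u,v)\in U\times V$.

\subsection{Solving for a Factor}

The first two lemmas are standard, and we prove them for completeness. For a factorization $(M_1,\dots,M_n)$ with $n\ge2$, put
\begin{equation}\label{eq:FG}
F=M_2\cdots M_n\quad\text{and}\quad G=M_1\cdots M_{n-1}.
\end{equation}

\begin{lemma}\label{lem:closed}
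The set $F$ is prefix-closed, and the set $G$ is suffix-closed.
\end{lemma}

\begin{proof}
Let $uv\in F$. Write $u=mf$ and $fv=m'f'$, with $m,m'\in M_1$ and $f,f'\in F$. Then $uv=(mm')f'$. The first component of $uv$ is empty, so $m=\eps$ and $u\in F$. The claim for $G$ follows by reversal.
\end{proof}

\begin{lemma}\label{lem:first}
Let $K\subseteq A^*$ be nonempty and prefix-closed, and let $X=KA\setminus K$. Then $A^*=X^*K$, and this product is unambiguous.
\end{lemma}

\begin{proof}
Each nonempty word of $K$ lies in $KA$, so $1+\ul K\,\ul A=\ul K+\ul X$. Hence $\ul K(1-\ul A)=1-\ul X$, and
\[
\Bigl(\sum_{j\ge0}\ul X^{\,j}\Bigr)\ul K=(1-\ul A)^{-1}.
\]
So every word is, in exactly one way, a product of words of $X$ followed by a word of $K$.
\end{proof}

Solving~\eqref{eq:fact} for an inner factor gives a series of the form $P\,\ul{A^*}\,Q$. The next lemma computes its coefficients when $P$ and $Q$ do not overlap.

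\begin{lemma}\label{lem:middle}
Let $P,Q\in\mathbb Z\langle\!\langle A\rangle\!\rangle$. Suppose that no nonempty suffix of a word occurring in $P$ is a prefix of a word occurring in $Q$. Then, for every word $w$,
\[
[w]\,P\,\ul{A^*}\,Q=\Bigl(\sum_{u\text{ prefix of }w}[u]P\Bigr)\Bigl(\sum_{v\text{ suffix of }w}[v]Q\Bigr).
\]
\end{lemma}

\begin{proof}
The left side is the sum of $([u]P)([v]Q)$ over the prefixes $u$ and the suffixes $v$ of $w$ with $|u|+|v|\le|w|$. The right side is the same sum without the restriction on lengths. If $|u|+|v|>|w|$, then the part of $w$ common to $u$ and $v$ is a nonempty suffix of $u$ and a prefix of $v$. By hypothesis, such a pair contributes $0$.
\end{proof}

\subsection{Limited Factors}\label{sec:limited}

Fix a factorization $(M_1,\dots,M_n)$ and a word $w$. A \emph{position} is an integer in $[0,|w|]$. For positions $s\le t$, let $w[s,t]$ be the word formed by the letters $s+1,\dots,t$ of $w$. Write $s\to_kt$ if $s\le t$ and $w[s,t]\in M_k$. Each relation $\to_k$ is reflexive and transitive. For $s\le t$ there is exactly one sequence $(t_0,\dots,t_n)$ with
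\[
s=t_0\to_1t_1\to_2t_2\to_3\cdots\to_nt_n=t,
\]
which we call the \emph{route} from $s$ to $t$. By uniqueness, two routes to the same position that agree at one index agree at all later indices.

To test~\eqref{eq:lim} for $M_k$, we take $w=u_0\cdots u_{p+q}$ and $x_i=|u_0\cdots u_{i-1}|$. The hypothesis says that the positions $x_0\le\dots\le x_{p+q+1}$ satisfy $x_i\to_kx_{i+2}$ whenever both are defined. The conclusion says that $x_p\to_kx_{p+1}$.

The next proposition contains Krob's results for $n\le4$ that were quoted above. We give a direct proof, because we need the statement for all $n$.

\begin{proposition}\label{prop:outer}
In every factorization $(M_1,\dots,M_n)$, the factors $M_i$ with $i\le2$ or $i\ge n-1$ are limited, and hence free.
\end{proposition}

\begin{proof}
It suffices to treat $M_2$. The factor $M_1$ is the second factor of $(\{\eps\},M_1,\dots,M_n)$, and the last two factors are covered by reversal. We show that $M_2$ satisfies $C(n,1)$. Let $x_0\le\dots\le x_{n+2}$ satisfy $x_i\to_2x_{i+2}$ for $0\le i\le n$.

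Let $j\le n+1$ and $x_j\le b\le x_{n+1}$. One of the words $w[x_j,x_{n+1}]$ and $w[x_j,x_{n+2}]$ lies in $M_2\subseteq F$. So $w[x_j,b]\in F$ by Lemma~\ref{lem:closed}, and the route from $x_j$ to $b$ has $t_1=x_j$. If $e\in\{0,1\}$ has the parity of $j$, then $x_e\to_2x_j$. Therefore
\begin{equation}\label{eq:local}
\text{the routes from $x_e$ to $b$ and from $x_j$ to $b$ agree at all indices $k\ge2$.}
\end{equation}

For $x_1\le b\le x_{n+1}$, let $\tau(b)$ be the least index $k\ge2$ at which the routes from $x_0$ and from $x_1$ to $b$ agree. Thus $\tau(b)\le n$. We claim that if $i\ge2$, $x_i\le b\le x_{n+1}$ and $\tau(b)\ge3$, then some $b'$ with $x_{i-1}\le b'\le b$ has $\tau(b')>\tau(b)$.

Put $k=\tau(b)$. Name the two routes to $b$ as $(t_h)$ and $(t'_h)$, so that $t_{k-1}<t'_{k-1}$, and let $b'=t_{k-1}$. Applying~\eqref{eq:local} with $j=i-1$ or $j=i$ gives $b'\ge t_2\ge x_{i-1}$. The route from $t_0$ to $b'$ is $(t_0,\dots,t_{k-1},b',\dots,b')$. Let $(s_h)$ be the route from $t'_0$ to $b'$, and suppose that $\tau(b')\le k$. Then $s_k=b'$, so
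\[
s_{k-1}\to_kb'\to_kt_k=t'_k .
\]
Hence $(s_0,\dots,s_{k-1},t'_k,\dots,t'_n)$ is the route from $t'_0$ to $b$. This gives $t'_{k-1}=s_{k-1}\le b'=t_{k-1}$, a contradiction, and the claim follows.

If $\tau(x_{n+1})\ge3$, then $n-2$ applications of the claim, with $i=n+1,n,\dots,4$, produce a position with $\tau>n$. So $\tau(x_{n+1})=2$. By~\eqref{eq:local} with $j=n+1$, one of the two routes to $x_{n+1}$ equals $x_{n+1}$ at index $2$, and therefore both do. By~\eqref{eq:local} with $j=n$, the route from $x_n$ to $x_{n+1}$ has $t_1=x_n$ and $t_2=x_{n+1}$. Hence $x_n\to_2x_{n+1}$.
\end{proof}

The middle one of five factors has a weaker property, whether or not it is free.

\begin{lemma}\label{lem:cross}
Let $n=5$, and let $y_0\le\dots\le y_7$ be positions with $y_i\to_3y_{i+2}$ for $0\le i\le5$. Then $y_2\to_3y_5$.
\end{lemma}

\begin{proof}
Let $(t_0,\dots,t_5)$ be the route from $y_2$ to $y_5$. The word $w[y_2,y_5]$ is a prefix of $w[y_2,y_6]\in M_3$ and a suffix of $w[y_1,y_5]\in M_3$. So Lemma~\ref{lem:closed} gives $t_1=y_2$ and $t_4=y_5$.

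Suppose that $t_2>y_2$. Then
\begin{equation}\label{eq:notF}
w[t_2,y_j]\notin F\quad\text{for each }j\in\{4,6\}\text{ with }t_2\le y_j.
\end{equation}
Otherwise the second component of $w[y_2,y_j]$ would begin with the nonempty word $w[y_2,t_2]$, whereas $w[y_2,y_j]\in M_3$.

Since $w[t_2,y_5]\in F$ and $F$ is prefix-closed, \eqref{eq:notF} forces $t_2>y_4$. In particular $y_2\le y_3\le t_3$. So $w[y_3,t_3]$ is a suffix of $w[y_2,t_3]\in M_2M_3\subseteq G$, and it lies in $G$. The fourth component of $w[y_3,y_5]$ therefore ends with $w[t_3,y_5]$. As $w[y_3,y_5]\in M_3$, we get $t_3=y_5$. But then $t_2\to_3y_5\to_3y_7$, so $w[t_2,y_7]\in F$. Its prefix $w[t_2,y_6]$ lies in $F$ too, which contradicts~\eqref{eq:notF}.

Hence $t_2=y_2$. By reversal, $t_3=y_5$, and so $y_2\to_3y_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Limited submonoids are free, and Proposition~\ref{prop:outer} covers every factor except $M_3$. Suppose that $M_3$ is free, and let $x_0\le\dots\le x_9$ satisfy $x_i\to_3x_{i+2}$ for $0\le i\le7$. Lemma~\ref{lem:cross}, applied to $x_0,\dots,x_7$ and to $x_2,\dots,x_9$, gives $x_2\to_3x_5$ and $x_4\to_3x_7$. We also have $x_2\to_3x_4$ and $x_5\to_3x_7$. Now~\eqref{eq:stable} gives $x_4\to_3x_5$. Thus $M_3$ satisfies $C(4,4)$.
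\end{proof}

\section{Disproof of the Freeness Conjecture}\label{sec:main}

We first give the basic example. We then move its non-free factor to prescribed positions, and finally reduce the size of the alphabet.

\subsection{Five Factors on Four Letters}

Let $A=\{a,b,c,d\}$. Let $M$ be the set of words $w$ that pass both of the following tests.
\begin{itemize}
\item[(P)] The word $w$ does not begin with $cd$, and if it begins with $b$, then it begins with $bcd$.
\item[(S)] The word $w$ does not end with $ab$, and if it ends with $c$, then it ends with $abc$.
\end{itemize}

\begin{proposition}\label{prop:five}
The set $M$ is a rational submonoid that is not free, and $\bigl((cd)^*,b^*,M,c^*,(ab)^*\bigr)$ is a factorization of $A^*$.
\end{proposition}

\begin{proof}
The set $M$ is clearly rational and contains $\eps$. Let $u,v\in M$ be nonempty. If $u$ begins with $b$, then $u$ and $uv$ begin with $bcd$. If $u$ begins with $c$, then $u\ne c$ by~(S), so $u$ and $uv$ have the same second letter, which is not $d$. If $u$ begins with $a$ or $d$, there is nothing to check. Hence $uv$ passes~(P). In the same way, if $v$ ends with $c$, then $uv$ ends with $abc$. If $v$ ends with $b$, then $v\ne b$ by~(P), so $uv$ does not end with $ab$. Hence $uv$ passes~(S), and $M$ is a submonoid.

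The words $a$, $d$, $abc$ and $bcd$ lie in $M$, and $bc$ does not. This violates~\eqref{eq:stable}, so $M$ is not free.

It remains to verify~\eqref{eq:fact}. Put
\begin{align*}
P&=(1-b)(1-cd)=1-b-cd+bcd,\\
Q&=(1-ab)(1-c)=1-c-ab+abc.
\end{align*}
The nonempty suffixes of the words occurring in $P$ are $b$, $d$, $cd$ and $bcd$. The nonempty prefixes of the words occurring in $Q$ are $c$, $a$, $ab$ and $abc$. These lists are disjoint, so Lemma~\ref{lem:middle} applies. Its first sum is $1$ if $w$ passes~(P) and $0$ otherwise. Its second sum is $1$ if $w$ passes~(S) and $0$ otherwise. Therefore $\ul M=P\,\ul{A^*}\,Q$, and
\[
(1-cd)^{-1}(1-b)^{-1}\;\ul M\;(1-c)^{-1}(1-ab)^{-1}=P^{-1}\,\ul M\,Q^{-1}=\ul{A^*}.\qedhere
\]
\end{proof}

\subsection{Disjoint Alphabets}

Factorizations over disjoint alphabets can be combined without increasing the number of factors.

\begin{lemma}\label{lem:glue}
Let $B$ be the disjoint union of alphabets $B_1,\dots,B_r$, and for each $j$ let $(M_1^{(j)},\dots,M_n^{(j)})$ be a factorization of $B_j^*$. Then $B^*$ has a factorization $(N_1,\dots,N_n)$ such that, for every $k$,
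\begin{enumerate}
\item $N_k\cap B_j^*=M_k^{(j)}$ for all $j$, and
\item $N_k$ is free if and only if $M_k^{(j)}$ is free for all $j$.
\end{enumerate}
If all the given factors are rational, then so are all the $N_k$.
\end{lemma}

\begin{proof}
Cut each word over $B$ into \emph{blocks}, the maximal nonempty runs of letters from a single alphabet $B_j$. Put $S_k^{(j)}=M_1^{(j)}\cdots M_k^{(j)}$, with $S_0^{(j)}=\{\eps\}$. Let $S_k$ be the set of words all of whose blocks lie in $\bigcup_jS_k^{(j)}$. Thus $S_0=\{\eps\}$ and $S_n=B^*$. Let $N_k$ consist of $\eps$ and the words of $S_k$ whose first block lies in $\bigcup_jM_k^{(j)}$. Property~1 and the assertion on rationality follow at once.

Let $u,v\in N_k$ be nonempty. The blocks of $uv$ are those of $u$ and $v$, except that the last block of $u$ may merge with the first block of $v$. A merged block lies in $S_k^{(j)}M_k^{(j)}=S_k^{(j)}$ for some $j$, and it lies in $M_k^{(j)}$ if $u$ is a single block. So $N_k$ is a submonoid.

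Next we show that $S_k=S_{k-1}N_k$, and that this product is unambiguous. Let $u\in S_{k-1}$ and $v\in N_k\setminus\{\eps\}$. The block of $uv$ that contains the first letter of $v$ has the form $sm$, where $s\in S_{k-1}^{(j)}$ is a suffix of $u$ and $m\in M_k^{(j)}\setminus\{\eps\}$ is the first block of $v$. By uniqueness of components, this block lies in $S_k^{(j)}\setminus S_{k-1}^{(j)}$, and it determines $s$ and $m$. All earlier blocks lie in $S_{k-1}$, and all later blocks lie in $S_k$. Hence $uv\in S_k\setminus S_{k-1}$, and the cut between $u$ and $v$ is determined by $uv$. Conversely, given a word of $S_k\setminus S_{k-1}$, write its first block outside $S_{k-1}$ as $sm$ in this way. Cutting between $s$ and $m$ gives such a pair $(u,v)$. The words of $S_{k-1}$ are exactly the products with $v=\eps$. By induction on $k$, $(N_1,\dots,N_n)$ is a factorization.

If $N_k$ is stable, then so is each $M_k^{(j)}$, by Property~1. Suppose conversely that each $M_k^{(j)}$ is stable, and let $u,v,uw,wv\in N_k$ with $w\ne\eps$. If $w$ has at least two blocks, then its first block is the first block of $wv$, and its other blocks are blocks of $uw$. So $w\in N_k$.

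Otherwise $w\in B_j^*$ for some $j$. Let $u'$ be the longest suffix of $u$ in $B_j^*$, and let $v'$ be the longest prefix of $v$ in $B_j^*$. Then $v',wv'\in M_k^{(j)}$ and $u',u'w\in S_k^{(j)}$. Write $u'=sm$ and $u'w=s'm'$, with $s,s'\in S_{k-1}^{(j)}$ and $m,m'\in M_k^{(j)}$. Then
\[
s\,(m\,wv')=s'\,(m'v'),
\]
and both words in parentheses lie in $M_k^{(j)}$. Uniqueness of components gives $s=s'$, and so $m'=mw$. Now $m$, $v'$, $mw$ and $wv'$ all lie in $M_k^{(j)}$, so $w\in M_k^{(j)}\subseteq N_k$ by stability. This proves Property~2.
\end{proof}

\subsection{Encoding by a Non-Overlapping Code}

Let $C\subseteq A^*$ be a nonempty code whose words all have length $\ell\ge2$. Then $C^*$ is a free monoid on the alphabet $C$, so it has factorizations of its own. If $C$ is non-overlapping, each of them extends to $A^*$ with the same inner factors.

\begin{lemma}\label{lem:code}
Let $C$ be non-overlapping, let $n\ge2$, and let $(N_1,\dots,N_n)$ be a factorization of $C^*$. Then $A^*$ has a factorization $(M_1,\dots,M_n)$ with $M_k=N_k$ for $1<k<n$. If all the $N_k$ are rational and different from $\{\eps\}$, then so are all the $M_k$.
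\end{lemma}

\begin{proof}
Let $D$ be the set of nonempty proper prefixes of codewords, and put
\[
V=\{\eps\}\cup D(D\cup C)^*.
\]
This is a prefix-closed submonoid.

No word of $V$ begins with a codeword. To see this, let $z_1\cdots z_h$ begin with $c\in C$, where $z_1\in D$ and $z_2,\dots,z_h\in D\cup C$. As $|z_1|<\ell$, the last letter of $c$ lies in some $z_i$ with $i\ge2$. The part of $c$ inside $z_i$ is then a nonempty proper suffix of $c$ and a prefix of a codeword, which is impossible. Since all codewords have the same length, it follows that the product $C^*V$ is unambiguous. So each word of $N_1\cdots N_nV$ has only one expression as a product of words of $N_1,\dots,N_n,V$.

The set $K=N_2\cdots N_nV$ is prefix-closed. Indeed, let $m\in N_2\cdots N_n$ and $v\in V$. A prefix of $mv$ is either $mv'$ with $v'\in V$, or $m'z$, where $z\in D\cup\{\eps\}\subseteq V$ and $m'$ is a prefix of $m$ over the alphabet $C$. In the second case $m'\in N_2\cdots N_n$, by Lemma~\ref{lem:closed} applied to $C^*$.

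Put $M_1=(KA\setminus K)^*$. By Lemma~\ref{lem:first}, $(M_1,N_2,\dots,N_n,V)$ is a factorization of $A^*$. Its last two factors can be merged. If $v\in V\setminus\{\eps\}$, then $vC^*\subseteq V$. So $VN_n\subseteq N_n\cup V$, and $M_n=N_nV$ is a submonoid. This gives the required factorization.

All the operations used preserve rationality. Finally, $M_n\supseteq N_n$, and a nonempty word of $N_1$ does not lie in $K$, so $M_1\ne\{\eps\}$ when $N_1\ne\{\eps\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to assemble the three constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $T\subseteq\{3,\dots,n-2\}$ is necessary by Proposition~\ref{prop:outer}. Suppose that it holds. For $n=1$ we take $M_1=A^*$, so let $n\ge2$.

For each $j\in\{1,\dots,n\}$, choose a new alphabet $B_j$ and a factorization of $B_j^*$ with $n$ factors, as follows. If $j\in T$, let $B_j$ have four letters, and place the five factors of Proposition~\ref{prop:five} in positions $j-2,\dots,j+2$. If $j\notin T$, let $B_j$ have one letter, and place $B_j^*$ in position $j$. In both cases, fill the remaining positions with $\{\eps\}$. Lemma~\ref{lem:glue} gives a factorization $(N_1,\dots,N_n)$ of $B^*$, where $B=\bigcup_jB_j$. Its factors are rational and different from $\{\eps\}$, and $N_k$ fails to be free exactly when $k\in T$.

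Let $0$ and $1$ denote two letters of $A$. Following Gilbert~\cite{Gil60} and Levenshtein~\cite{Lev70}, consider the words of a fixed length $\ell$ in $001\{1,01\}^*$. Each ends with $1$ and contains $00$ only at its beginning, so these words form a non-overlapping code. Their number is a Fibonacci number that tends to infinity with $\ell$. We may therefore choose a non-overlapping code $C\subseteq A^*$ with $|C|=|B|$, and identify $B^*$ with $C^*$.

Lemma~\ref{lem:code} now gives a factorization $(M_1,\dots,M_n)$ of $A^*$ whose factors are rational and different from $\{\eps\}$. For $1<k<n$ we have $M_k=N_k$, and $M_1$ and $M_n$ are free by Proposition~\ref{prop:outer}. Hence $M_k$ fails to be free exactly when $k\in T$. Taking $T=\{3\}$ disproves the conjecture for every $n\ge5$.
\end{proof}

\section{Conclusion}

The Freeness Conjecture holds for at most four factors and fails for every larger number, already for rational submonoids over two letters. Uniqueness of components forces the first two and the last two factors to be free, and it forces freeness at no other position. The counterexample comes from fixing the outer factors and solving the generating function identity for the middle one, whose coefficients reduce to a prefix test and a suffix test. With five factors, freeness of the middle factor is enough to make it limited. Two questions are left open: the Limitation Question for $n\ge6$, and whether Sch\"utzenberger's theorem on cyclic shifts remains true for finite factorizations whose factors are not free.

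\end{document}
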